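\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\mc}{\mathcal}

\begin{document}

\title[Scalar products of elliptic Bethe eigenfunctions]
{Scalar products of Bethe eigenfunctions to elliptic KZB operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elliptic KZB operators of a simple Lie algebra have eigenfunctions labeled by the
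critical points of an elliptic master function. We prove that the scalar square of such a
function is the Hessian of the master function, and that inequivalent critical points give
orthogonal functions. The highest weights, the elliptic curve and the critical points are
arbitrary. At an isolated critical point we identify the scalar product with the Grothendieck
residue form and deduce that the Bethe function is nonzero. As an application we obtain
a determinant formula for the norms of Bethe states of the elliptic Calogero--Moser system.
\end{abstract}

\maketitle

\section{Introduction}

We consider the KZB operators associated to a simple Lie algebra $\g$, a tensor product
$V=V_1\otimes\dots\otimes V_n$ of highest weight modules, and an elliptic curve with $n$ marked
points. They act on $V[0]$-valued functions on the Cartan subalgebra. Felder and Varchenko
\cite{FV1, FV2} attached an eigenfunction $\psi(\la)$ to a critical point $t$ of an elliptic
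master function $\Phi$.

For the rational Gaudin model, the Shapovalov square of a Bethe vector is the Hessian of the
master function \cite{MV, V1}, and the Bethe vector of an isolated critical point is nonzero
\cite{V2}. Jensen and Varchenko \cite{JV} carried the norm formula over to the trigonometric
KZB operators and proposed the elliptic case as the next problem. Their proof identifies the
trigonometric operators with rational Gaudin operators and evaluates the scalar product at a
point at infinity. Neither step is available on an elliptic curve. A different, Hermitian,
scalar product at noncritical level was related to the elliptic Bethe ansatz in \cite{FG}.
We know of no earlier proof of the elliptic norm formula for general $\g$ and $V$.

In this paper we solve the elliptic problem. For every critical point we prove that
\[
\int_C S(\psi(\la),\psi(-\la))\,d\la=\Hess_t\Phi ,
\]
where $S$ is the Shapovalov form and $C$ is any translate of the real torus avoiding the poles.
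We also prove orthogonality for inequivalent critical points, see Theorem \ref{thm:main}.
The critical points need not be isolated. At a degenerate critical point both sides of the
formula vanish. Theorem \ref{thm:residue} gives the finer statement for such a point, when it is
isolated: the scalar product is the residue form on the local algebra. Theorem
\ref{thm:periods} gives the integrals over the tori attached to all other periods of the curve.

The proof does not use the rational or the trigonometric norm formula. In Section
\ref{sec:products} we expand the scalar product of two weight functions, at arbitrary points,
in a series whose terms are sums over forests. Modulo the Bethe equations each term is a
Bezoutian of these equations. At critical points at most one term survives, see Section
\ref{sec:norms}. The use of forests and of the residue form follows the rational theory
of \cite{SV, V1, V2}.

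In Section \ref{sec:weyl} we compute the norms of Weyl antisymmetrized eigenfunctions, and in
Section \ref{sec:CM} we specialize to the elliptic Calogero--Moser system. The last section
checks the formula for the Lam\'e operator. We do not address the completeness of the Bethe
ansatz.

\section{Preliminaries}

\subsection{Notation}
Let $\g$ have rank $r$, Cartan subalgebra $\h$, root system $\Delta$ and simple roots
$\al_1,\dots,\al_r$. We identify $\h$ with $\h^*$ by the invariant form for which long roots
have square $2$. Let $\h_\R$ be the real span of the roots, $Q$ the root lattice, and
$P^\vee$ the lattice dual to $Q$. Choose root vectors with $(e_\al,e_{-\al})=1$ and put
$e_k=e_{\al_k}$, $f_k=e_{-\al_k}$. Thus $[e_k,f_l]=\delta_{kl}\al_k$.

Let $V_p$, $p=1,\dots,n$, be the irreducible module with highest weight $\La_p\in\h^*$ and
highest weight vector $v_p$. Until Section \ref{sec:weyl} the weights need not be integral or
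dominant. For $X\in\g$ we write $X^{(p)}$ for its action in the $p$th factor of
$V=V_1\otimes\dots\otimes V_n$. We assume that
\begin{equation}\label{eq:neutral}
\La_1+\dots+\La_n=\beta_1+\dots+\beta_m,\qquad \beta_j=\al_{c(j)},
\end{equation}
for some $m\geq1$ and some function $c$ from $[m]=\{1,\dots,m\}$ to $\{1,\dots,r\}$.
Let $\Sigma$ be the group of permutations of $[m]$ preserving $c$. It acts on $\C^m$ by
$(gt)_{g(j)}=t_j$.

For $w\in\C^m$, $I\subset[m]$ and $\la\in\h$ we write
\[
w(I)=\sum_{j\in I}w_j,\qquad w\cdot\beta=\sum_jw_j\beta_j,\qquad
\beta(\la)=(\beta_1(\la),\dots,\beta_m(\la)).
\]
For distinct $j,l\in[m]$ and $p=1,\dots,n$ set
\[
b_{jl}=-(\beta_j,\beta_l),\qquad b_{j,m+p}=(\beta_j,\La_p).
\]

\subsection{Shapovalov form}
Each $V_p$ has a unique symmetric bilinear form with $S(v_p,v_p)=1$ and
$S(f_ku,u')=S(u,e_ku')$ for all $k$. It is nondegenerate, and $\h$ acts by symmetric
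operators. We denote the product of these forms on $V$ also by $S$.

\subsection{Theta functions}
Fix $\tau$ with $\Imm\tau>0$ and let $\Gamma=\Z+\tau\Z$. Let
$\theta(x)=\theta_1(x,\tau)/\theta_1'(0,\tau)$ be the normalized odd Jacobi theta function, and
\[
\rho(x)=\frac{\theta'(x)}{\theta(x)},\qquad
\sigma_w(x)=\frac{\theta(w-x)}{\theta(w)\theta(x)} .
\]
These two functions are $1$-periodic in each variable. The function $\rho$ is odd,
$\rho(x+\tau)=\rho(x)-2\pi i$, and
\begin{equation}\label{eq:sigma}
\begin{gathered}
\sigma_w(x+\tau)=e^{2\pi iw}\sigma_w(x),\qquad \sigma_{w+\tau}(x)=e^{2\pi ix}\sigma_w(x),\\
\sigma_{-w}(-x)=-\sigma_w(x),\qquad \sigma_w(x)=-w^{-1}+\rho(x)+O(w).
\end{gathered}
\end{equation}
We need Fay's identity
\begin{equation}\label{eq:fay}
\sigma_w(x)\sigma_{w'}(x')=\sigma_w(x-x')\sigma_{w+w'}(x')+\sigma_{w'}(x'-x)\sigma_{w+w'}(x).
\end{equation}
Indeed, the difference of the two sides is entire in $x$, with multipliers $1$ and
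$e^{2\pi iw}$ along $1$ and $\tau$, so it is zero for generic $w$.

\begin{lem}\label{lem:edge}
Let $x,x'\notin\Gamma$ and $u=e^{2\pi i(x-x')}$. For $k\in\Z$ and $k-1<y<k$,
\[
\int_{\tau y}^{\tau y+1}\sigma_w(x)\sigma_{-w}(x')\,dw=2\pi i\,u^k\,\frac{\rho(x)-\rho(x')}{1-u}.
\]
The right side is holomorphic in $x,x'$, and equals $-\rho'(x)$ at $x'=x$.
\end{lem}

\begin{proof}
The shift $w\mapsto w+\tau$ multiplies the integrand by $u$. This reduces the lemma to $k=0$.
The residue of the integrand at $w=0$ is $\rho(x)-\rho(x')$. Now integrate over the boundary of
a period parallelogram containing $0$.
\end{proof}

\subsection{Forests}
The elements $m+1,\dots,m+n$ of $[m+n]$ are called terminal. A \emph{forest} is a map
$T:[m]\to[m+n]$ such that for every $j$ the path $j,T(j),T^2(j),\dots$ reaches a terminal
element. Let $T_j\subset[m]$ be the set of elements whose path contains $j$, so $j\in T_j$. Put
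$b_T=\prod_j b_{j,T(j)}$.

A \emph{chain forest} is an injective forest $P$. It is the same as a distribution of $[m]$
into ordered lists $P_1,\dots,P_n$: each element is mapped to its right neighbor, and the last
element of $P_p$ is mapped to $m+p$. The group $\Sigma$ acts on chain forests by relabeling.
We write $T\preceq P$ if for every $j$ the element $T(j)$ follows $j$ on the path of $j$ in $P$,
not necessarily immediately.

For a list $(j_1,\dots,j_k)$ set $f_{(j_1,\dots,j_k)}=f_{c(j_1)}\cdots f_{c(j_k)}$. The vectors
$f_Pv=f_{P_1}v_1\otimes\dots\otimes f_{P_n}v_n$ span the zero weight subspace $V[0]$.
The next lemma is a form of the Schechtman--Varchenko formula for the Shapovalov form \cite{SV}.

\begin{lem}\label{lem:shap}
For chain forests $P,P'$ we have
\[
S(f_Pv,f_{P'}v)=\sum_{g\in\Sigma}\ \sum_{T\preceq P,\ T\preceq gP'}b_T .
\]
\end{lem}

\begin{proof}
Let $j$ be the first element of $P_p$. Move $f_{c(j)}$ to the other argument and use
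\[
e_{c(j)}f_{P'_p}v_p=\sum_{l\in P'_p,\ c(l)=c(j)}
\Big(\beta_j,\ \La_p-\sum_{l'\text{ to the right of }l}\beta_{l'}\Big)f_{P'_p\setminus l}\,v_p .
\]
Repeat until $P$ is exhausted. The choices $l\mapsto j$ form an element $g\in\Sigma$ such that
$gP'_p$ and $P_p$ coincide as sets for all $p$. Its contribution is $\prod_j\sum_lb_{jl}$, where
$l$ runs over the elements following $j$ both in $P$ and in $gP'$, including the terminal one.
Expanding the product gives the inner sum of the lemma. For the remaining $g$ that sum is empty.
\end{proof}

\section{KZB operators and Bethe ansatz}

\subsection{KZB operators}
Fix $z_1,\dots,z_n\in\C$, distinct modulo $\Gamma$. Let $(h_a)$ be an orthonormal basis of $\h$,
let $\partial_a$ be the corresponding derivatives, and $\triangle=\sum_a\partial_a^2$. Put
$\Omega_0=\sum_ah_a\otimes h_a$, $\Omega_\al=e_\al\otimes e_{-\al}$ and
$\varphi(w,x)=\partial_w\sigma_w(x)$. With $z_{pq}=z_p-z_q$, the KZB operators \cite{FW} are given by
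\begin{align*}
4\pi i\,H_0&=\triangle+\sum_{p,q}\Big[\tfrac12(\rho^2+\rho')(z_{pq})\,\Omega_0^{(p,q)}
-\sum_{\al\in\Delta}\varphi(\al(\la),z_{pq})\,\Omega_\al^{(p,q)}\Big],\\
H_p&=-\sum_ah_a^{(p)}\partial_a+\sum_{q\ne p}\Big[\rho(z_{pq})\,\Omega_0^{(p,q)}
+\sum_{\al\in\Delta}\sigma_{\al(\la)}(z_{pq})\,\Omega_\al^{(p,q)}\Big].
\end{align*}
The terms with $p=q$ are defined by continuity. In particular $\varphi(w,0)=-\rho'(w)$.

\subsection{Master function}
For $t\in\C^m$ we put $t_{m+p}=z_p$ and $t_{jl}=t_j-t_l$, and similarly for other points of $\C^m$.
Let $U$ be the set of $t$ such that $t_{jl}\notin\Gamma$ whenever $b_{jl}\neq0$. Terms with
$b_{jl}=0$ are omitted from all sums. For $\xi\in\h$ the master function is
\[
\Phi=\pi i(\xi,\xi)\tau+2\pi i(\xi,\mu)-\sum_{j=1}^m\sum_{l=j+1}^{m+n}b_{jl}\log\theta(t_{jl})
+\sum_{p<q}(\La_p,\La_q)\log\theta(z_{pq}),
\]
where $\mu=t\cdot\beta-\sum_pz_p\La_p$. Its derivatives in $t$ are
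\[
F_j(t,\xi)=2\pi i(\xi,\beta_j)-\sum_{l\in[m+n],\ l\ne j}b_{jl}\,\rho(t_{jl}),\qquad j\in[m].
\]
We call $(t,\xi)\in U\times\h$ a \emph{critical pair} if all $F_j(t,\xi)$ vanish. It is
\emph{isolated} if $t$ is an isolated zero of $(F_1,\dots,F_m)$ for this $\xi$. The Hessian is
$\Hess_t\Phi=\det(\partial F_j/\partial t_l)$.

\subsection{Eigenfunctions}
For a forest $T$ and $w\in\C^m$ define
\[
\om_T(t,w)=\prod_{j=1}^m\sigma_{w(T_j)}(t_{j,T(j)}).
\]
The weight function and the \emph{Bethe function} are
\[
\om(t,\la)=\sum_{P}\om_P(t,\beta(\la))\,f_Pv,\qquad
\psi_{t,\xi}(\la)=e^{2\pi i\xi(\la)}\om(t,\la),
\]
where the sum is over chain forests. Proposition \ref{prop:forest} will show that they are
defined for all $t\in U$. Call $t$ \emph{separated} if no difference $t_{jl}$, $j\ne l$, lies in $\Gamma$.

\begin{thm}[{\cite[Proposition 9, Section 7B]{FV1}, see also \cite{FV2, FG}}]\label{thm:FV}
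Let $V$ be finite dimensional and let $(t,\xi)$ be a critical pair with separated $t$. Then
$H_0\psi_{t,\xi}=\partial_\tau\Phi\cdot\psi_{t,\xi}$ and
$H_p\psi_{t,\xi}=\partial_{z_p}\Phi\cdot\psi_{t,\xi}$ for $p=1,\dots,n$.
\end{thm}

We do not use this theorem before Section \ref{sec:weyl}.

For any $x\in\C^{m+n}$ the sum $\sum_jw(T_j)(x_j-x_{T(j)})$ telescopes to
$\sum_jw_j(x_j-x_{\bar\jmath})$, where $\bar\jmath$ is the terminal element on the path of $j$.
Together with \eqref{eq:sigma} this gives
\begin{align}
\om_T(t+\tau\nu,w)&=e^{2\pi i\sum_j\nu_jw_j}\,\om_T(t,w),&&\nu\in\Z^m,\label{eq:shift}\\
\om(t,\la+\tau\kappa)&=e^{2\pi iL(\kappa)}\,\om(t,\la),&&\kappa\in P^\vee,\label{eq:bloch}
\end{align}
where $L(\la)=\mu(\la)+\sum_pz_p\la^{(p)}$. By \eqref{eq:neutral} we also have
\begin{equation}\label{eq:Fshift}
F_j(t+\tau\nu,\ \xi-\nu\cdot\beta)=F_j(t,\xi).
\end{equation}
We therefore call $(t,\xi)$ and $(s,\xi')$ \emph{equivalent} if
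\begin{equation}\label{eq:equiv}
t+\tau\nu-gs\in\Z^m,\qquad \nu\cdot\beta=\xi-\xi'
\end{equation}
for some $g\in\Sigma$ and $\nu\in\Z^m$. Equivalent pairs have the same Bethe function and the same
Hessian, and if one is critical, so is the other. If $t,s\in U$, then at most one pair $(g,\nu)$
satisfies \eqref{eq:equiv}, because coordinates with the same value of $c$ are distinct modulo $\Gamma$.

\section{Scalar products}\label{sec:products}

\subsection{Definition}
Call $y\in\R^m$ \emph{regular} if $y(I)\notin\Z$ for all nonempty $I\subset[m]$. Call
$y\in\h_\R$ regular if $\beta(y)$ is regular. For $y\in\h_\R$ let $C_y=(\tau y+\h_\R)/P^\vee$,
with the invariant measure $d\la=d\al_1(\la)\cdots d\al_r(\la)$ of total mass $1$. If $y$ is
regular, the Bethe functions have no poles on $\pm(\tau y+\h_\R)$.

\begin{defn}
For $V[0]$-valued functions $\psi,\chi$ such that the integrand below is $P^\vee$-periodic and
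has no poles on $C_y$, set
\[
\langle\psi,\chi\rangle_y=\int_{C_y}S(\psi(\la),\chi(-\la))\,d\la .
\]
\end{defn}

When all $\al_k(y)$ are small and negative, this is the scalar product of \cite{JV}. A small
change of $y$ does not change the integral, so we may always assume that $y$ is regular.

\subsection{Sum over forests}
Relations of the following kind are studied in \cite{FRV}.

\begin{lem}\label{lem:shuffle}
For every forest $T$ we have $\om_T=\sum_{P\succeq T}\om_P$.
\end{lem}

\begin{proof}
If $T$ is a chain forest, the only term is $P=T$. Otherwise $T(j)=T(l)$ for some $j\ne l$.
Let $T'$ be obtained from $T$ by redirecting $j$ to $l$, and $T''$ by redirecting $l$ to $j$.
Identity \eqref{eq:fay} gives $\om_T=\om_{T'}+\om_{T''}$. A chain forest $P\succeq T$ contains
$j$ and $l$ in the same list, so exactly one of $P\succeq T'$, $P\succeq T''$ holds. Conversely,
each of these relations implies $P\succeq T$. The total length of all paths is larger for $T'$
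and $T''$ than for $T$, so descending induction finishes the proof.
\end{proof}

For $t,s\in U$ and $w\in\C^m$ put
\[
K(t,s,w)=\sum_Tb_T\,\om_T(t,w)\,\om_T(s,-w).
\]

\begin{prop}\label{prop:forest}
The weight function extends holomorphically to all $t\in U$, and
\[
S(\om(t,\la),\om(s,-\la))=\sum_{g\in\Sigma}K(t,gs,\beta(\la)).
\]
\end{prop}

\begin{proof}
Lemmas \ref{lem:shap} and \ref{lem:shuffle} give
\[
S(\om(t,\la),f_{P'}v)=\sum_g\sum_{T\preceq gP'}b_T\,\om_T(t,\beta(\la)).
\]
The right side is holomorphic on $U$. Since $S$ is nondegenerate and the vectors $f_{P'}v$ span
$V[0]$, the first statement follows. Multiply the equality by
$\om_{P'}(s,-\beta(\la))=\om_{gP'}(gs,-\beta(\la))$, sum over $P'$, and apply Lemma
\ref{lem:shuffle} again.
\end{proof}

\subsection{Fourier expansion}
In the function $K$ the variables $w_j$ are independent, whereas $\beta(\la)$ runs over a
subspace of dimension at most $r$. We first integrate over the large torus. For regular $y\in\R^m$ let
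\[
D_y(t,s)=\int_{\tau y+[0,1]^m}K(t,s,w)\,dw .
\]
This is a holomorphic function on $U\times U$.

\begin{prop}\label{prop:series}
Let $t,s\in U$, $\xi-\xi'\in Q$, and let $y\in\h_\R$ be regular. Then
\begin{equation}\label{eq:series}
\langle\psi_{t,\xi},\psi_{s,\xi'}\rangle_y=
\sum_{g\in\Sigma}\ \sum_{\nu\in\Z^m,\ \nu\cdot\beta=\xi-\xi'}D_{\beta(y)}(t+\tau\nu,gs).
\end{equation}
The series converges absolutely and locally uniformly on $U\times U$.
\end{prop}

\begin{proof}
The function $K$ is $\Z^m$-periodic in $w$, and it is holomorphic in $(t,s,w)$ for $w$ near
$\tau\beta(y)+\R^m$. By \eqref{eq:shift} its Fourier series there is
\[
K(t,s,w)=\sum_{\nu\in\Z^m}D_{\beta(y)}(t+\tau\nu,s)\,e^{-2\pi i\sum_j\nu_jw_j}.
\]
It converges absolutely and locally uniformly. Substitute it in Proposition \ref{prop:forest},
multiply by $e^{2\pi i(\xi-\xi')(\la)}$, and integrate over $C_y$.
\end{proof}

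\subsection{Determinant formula}
Put $u_j=e^{2\pi i(t_j-s_j)}$ for $j\in[m+n]$, so $u_j=1$ for terminal $j$. Put $u_{jl}=u_j/u_l$ and
\[
a_{jl}=2\pi i\,b_{jl}\,\frac{\rho(t_{jl})-\rho(s_{jl})}{1-u_{jl}}.
\]
These functions are holomorphic on $U\times U$, and $a_{lj}=u_{jl}\,a_{jl}$ for $j,l\in[m]$.
Define the $m\times m$ matrix $B(t,s)$ by
\[
B_{jj}=\sum_{l\in[m+n],\ l\neq j}a_{jl},\qquad B_{jl}=-a_{jl}\quad(j\ne l).
\]
The functions $G_j=F_j(t,\xi)-F_j(s,\xi)$ do not depend on $\xi$. Let $\mc I$ be the ideal they
generate in the ring of holomorphic functions on $U\times U$.

\begin{lem}\label{lem:B}
We have $\det B(t,t)=\Hess_t\Phi$ and
\begin{equation}\label{eq:bez}
2\pi i\,G_j=u_j\sum_{l=1}^mB_{jl}\,(1-u_l^{-1}).
\end{equation}
In particular $(1-u_l^{-1})\det B\in\mc I$ for every $l\in[m]$.
\end{lem}

\begin{proof}
At $s=t$ we have $a_{jl}=-b_{jl}\rho'(t_{jl})$, so $B_{jl}=\partial F_j/\partial t_l$. The right
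side of \eqref{eq:bez} equals
\[
u_j\sum_{l\ne j}a_{jl}(u_l^{-1}-u_j^{-1})=\sum_{l\ne j}a_{jl}(u_{jl}-1)
=-2\pi i\sum_{l\ne j}b_{jl}\big(\rho(t_{jl})-\rho(s_{jl})\big),
\]
with sums over $l\in[m+n]$. This is $2\pi i\,G_j$. The last statement is Cramer's rule.
\end{proof}

\begin{prop}\label{prop:det}
If $-1<y(I)<0$ for all nonempty $I$, then $D_y=\det B$. For every regular $y$ we have
$D_y\equiv\det B$ modulo $\mc I$.
\end{prop}

\begin{proof}
Let $k(I)$ be the integer with $k(I)-1<y(I)<k(I)$. For each forest $T$ the change of variables
$w\mapsto(w(T_1),\dots,w(T_m))$ is unimodular, being triangular in a suitable order. Hence Lemma
\ref{lem:edge} gives
\begin{equation}\label{eq:Dy}
D_y=\sum_T\prod_{j=1}^ma_{j,T(j)}\,u_{j,T(j)}^{\,k(T_j)} .
\end{equation}
If all $k(I)$ vanish, this equals $\det B$ by the directed matrix-tree theorem
\cite[Section 5.6]{St}, applied with the terminal elements merged into one vertex.

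It remains to compare two adjacent chambers. Let $y$ lie on the wall $y(I)=k$ and on no other
wall. On crossing it, $k(I)$ changes from $k$ to $k+1$, and all other $k(J)$ stay fixed. Only the
forests with $T_j=I$ for some $j$ are affected. Such a forest consists of a tree on $I$ oriented
towards $j\in I$, an edge from $j$ to some $l\in[m+n]\setminus I$, and a forest $T'$ on
$[m+n]\setminus I$. We treat these three parts in turn.

Let $W_j$ be the sum, over the trees on $I$ oriented towards $j$, of the products of their
factors in \eqref{eq:Dy}. Fix a tree and an edge $\{j,j'\}$ of it. Let $J$ be the component of
$j'$ after this edge is removed. Since $y(I)=k$, we have $k(J)+k(I\setminus J)=k+1$. Orienting
the tree towards $j'$ instead of $j$ replaces the factor $a_{j'j}u_{j'j}^{k(J)}$ by
\[
a_{jj'}u_{jj'}^{\,k(I\setminus J)}=a_{j'j}u_{j'j}^{\,k(J)-k}
\]
and changes nothing else. Therefore $W=W_ju_j^k$ does not depend on $j\in I$.

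Attaching $I$ to $l$ raises by $k$ the exponent of each edge on the path of $l$ in $T'$. So it
multiplies the product of the factors of $T'$ by $u_l^k$. Let $D'$ be the sum over $T'$ of these
products before attaching $I$. It does not depend on $l$.

Finally, the factor of the edge from $j$ to $l$ jumps by $a_{jl}u_{jl}^k(u_{jl}-1)$. The total jump
of $D_y$ is thus
\[
WD'\sum_{j\in I,\ l\notin I}a_{jl}(u_{jl}-1)=2\pi i\,WD'\sum_{j\in I}G_j .
\]
Here we used that the terms with $j,l\in I$ cancel in $\sum_{j\in I}G_j$, since $\rho$ is odd.
The jump lies in $\mc I$.
\end{proof}

\section{Norms of eigenfunctions}\label{sec:norms}

Throughout this section $y\in\h_\R$ is any regular element.

\subsection{Norms and orthogonality}

\begin{lem}\label{lem:terms}
Let $(t^0,\xi)$ and $(s^0,\xi')$ be critical pairs. Let $\mc J$ be the ideal generated by all
$F_j(t,\xi)$ and $F_j(s,\xi')$ in the ring of holomorphic germs at $(t^0,s^0)$. The term of
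\eqref{eq:series} with index $(g,\nu)$ is congruent to $\det B(t+\tau\nu,gs)$ modulo $\mc J$.
It lies in $\mc J$ unless $t^0+\tau\nu-gs^0\in\Z^m$.
\end{lem}

\begin{proof}
By \eqref{eq:Fshift} and the condition $\nu\cdot\beta=\xi-\xi'$,
\[
G_j(t+\tau\nu,gs)=F_j(t,\xi)-F_{g^{-1}(j)}(s,\xi')\in\mc J .
\]
So the first statement follows from Proposition \ref{prop:det}. If $t^0+\tau\nu-gs^0\notin\Z^m$,
then one of the functions $1-u_l^{-1}$, evaluated at $(t+\tau\nu,gs)$, is a unit of the ring of
germs. Now apply the last statement of Lemma \ref{lem:B}.
\end{proof}

\begin{thm}\label{thm:main}
For every critical pair $(t,\xi)$,
\[
\langle\psi_{t,\xi},\psi_{t,\xi}\rangle_y=\Hess_t\Phi .
\]
If $(t,\xi)$ and $(s,\xi')$ are inequivalent critical pairs with $\xi-\xi'\in Q$, then
\[
\langle\psi_{t,\xi},\psi_{s,\xi'}\rangle_y=0 .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:terms}, a term of \eqref{eq:series} vanishes unless its index satisfies
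\eqref{eq:equiv}. For inequivalent pairs there is no such index. For $(s,\xi')=(t,\xi)$ the only
one is $g=1$, $\nu=0$. The corresponding term is $\det B(t,t)=\Hess_t\Phi$.
\end{proof}

As $\tau\to i\infty$, the function $\Phi$ turns into the trigonometric master function in the
variables $e^{-2\pi it_j}$. At nondegenerate critical points and for generic $\xi$, the limit of
Theorem \ref{thm:main} is the norm formula of \cite{JV}, with the $f_k$ normalized as here and both
sides multiplied by $\prod_j(2\pi i\,e^{-2\pi it_j})^2$.

\subsection{Residue form}
Let $(t^0,\xi)$ be an isolated critical pair. Let $A=A_{t^0,\xi}$ be the quotient of the ring of
holomorphic germs at $t^0$ by the ideal of the $F_j=F_j(t,\xi)$. The Grothendieck residue
\[
\mc R(f)=\frac1{(2\pi i)^m}\int_{|F_1|=\dots=|F_m|=\epsilon}\frac{f\,dt_1\wedge\dots\wedge dt_m}{F_1\cdots F_m}
\]
is a linear function on $A$, and the form $\mc R(fh)$ is nondegenerate \cite[Chapter 5]{GH}.

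We use the following standard property of Bezoutians \cite{SS}. Suppose that near $(t^0,t^0)$
\[
F_j(t)-F_j(s)=\sum_lM_{jl}(t,s)(t_l-s_l)
\]
with holomorphic $M_{jl}$. Then, for the residue $\mc R_s$ taken in the variable $s$,
\begin{equation}\label{eq:weil}
\mc R_s\big(h(s)\det M(t,s)\big)=h(t)\quad\text{in }A .
\end{equation}
To see this, replace the denominators $F_j(s)$ by $F_j(s)-F_j(t)$. This changes the integral by
an element of the ideal of the $F_j(t)$, and the new integral equals $h(t)$ by Weil's formula.

For $f\in A$ define a function of $\la$ by
\[
\Psi_f(\la)=\mc R\big(f(t)\,\psi_{t,\xi}(\la)\big).
\]
It is a finite linear combination of derivatives of $\psi_{t,\xi}(\la)$ in $t$ at $t^0$.

\begin{thm}\label{thm:residue}
For $f,h\in A$ we have
\[
\langle\Psi_f,\Psi_h\rangle_y=\mc R(fh),\qquad \langle\psi_{t^0,\xi},\Psi_h\rangle_y=h(t^0).
\]
If $(s^0,\xi')$ is an isolated critical pair inequivalent to $(t^0,\xi)$, with $\xi-\xi'\in Q$,
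then $\psi_{s^0,\xi'}$ and all $\Psi_f$, $f\in A_{s^0,\xi'}$, are orthogonal to all $\Psi_h$, $h\in A$.
\end{thm}

\begin{proof}
Residues in $t$ and in $s$ commute with integration over $C_y$, and they can be applied to
\eqref{eq:series} term by term. The double residue kills $\mc J$. So does evaluation at the
critical point in one variable combined with the residue in the other. Hence Lemma
\ref{lem:terms} gives the orthogonality. It also shows that in the two formulas we may
replace $\langle\psi_{t,\xi},\psi_{s,\xi}\rangle_y$ by $\det B(t,s)$.

By \eqref{eq:bez} we can take
\[
M_{jl}=u_jB_{jl}\,\frac{1-u_l^{-1}}{2\pi i\,(t_l-s_l)} .
\]
Then $\det M$ is the product of $\det B$ and a function equal to $1$ for $t=s$. Near $(t^0,t^0)$
the functions $t_l-s_l$ and $1-u_l^{-1}$ differ by a unit, so $(t_l-s_l)\det B\in\mc J$ by Lemma
\ref{lem:B}. Therefore $\det M\equiv\det B$ modulo $\mc J$. Both formulas now follow from
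\eqref{eq:weil}.
\end{proof}

\begin{cor}\label{cor:nonzero}
The Bethe function of an isolated critical pair is nonzero, and the map $f\mapsto\Psi_f$ is
injective. The Bethe functions of pairwise inequivalent isolated critical pairs, with $\xi$ in one
coset of $Q$, are linearly independent.
\end{cor}

\begin{proof}
The functions $\Psi_1$ of these pairs form a system dual to the Bethe functions. Injectivity
follows from the nondegeneracy of $\mc R(fh)$.
\end{proof}

No genericity of $\xi$ is required here, in contrast with the nonvanishing statement of \cite{JV}.

\subsection{Other periods}

\begin{thm}\label{thm:periods}
Let $\gamma=k_1+k_2\tau$ with coprime integers $k_1,k_2$, and let $(t,\xi)$ be a critical pair.
Let $C$ be a translate of $\gamma\h_\R/\gamma P^\vee$ on which the integrand below has no poles. Then
\[
\int_CS(\psi_{t,\xi}(\la),\psi_{t,\xi}(-\la))\,d\al_1(\la)\cdots d\al_r(\la)
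=\gamma^r\det\Big(\frac{\partial^2\Phi}{\partial t_j\partial t_l}-\frac{2\pi ik_2}\gamma\,(\beta_j,\beta_l)\Big).
\]
\end{thm}

\begin{proof}
Write $\gamma^{-1}\Gamma=\Z+\tilde\tau\Z$ with $\Imm\tilde\tau>0$. Mark by a tilde the objects
built from $\tilde\tau$ and the points $z_p/\gamma$. The modular transformation law reads
$\tilde\theta(x/\gamma)=\gamma^{-1}e^{\pi ik_2x^2/\gamma}\theta(x)$. It gives
$\tilde\sigma_{w/\gamma}(x/\gamma)=\gamma e^{-2\pi ik_2wx/\gamma}\sigma_w(x)$, and hence, as in
\eqref{eq:bloch},
\[
\tilde\om(t/\gamma,\la/\gamma)=\gamma^me^{-2\pi ik_2L(\la)/\gamma}\,\om(t,\la).
\]
The operator $L(\la)$ is symmetric and odd in $\la$. So the integrand for the new data at
$\la/\gamma$ is $\gamma^{2m}$ times the old integrand at $\la$.

By \eqref{eq:neutral} we have $\sum_{l\neq j}b_{jl}t_{jl}=(\beta_j,\mu)$. Therefore
\[
\tilde F_j(t/\gamma,\tilde\xi)=\gamma F_j(t,\xi)+2\pi i\,(\beta_j,\ \tilde\xi-\gamma\xi-k_2\mu).
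\]
Thus $(t/\gamma,\gamma\xi+k_2\mu)$ is a critical pair for the new data, and its Hessian is
$\gamma^{2m}$ times the determinant in the theorem. Apply Theorem \ref{thm:main} to this pair.
\end{proof}

\section{Weyl group}\label{sec:weyl}

From now on $V$ is finite dimensional. The Weyl group $W$ acts on $V[0]$, and on functions by
$(w\psi)(\la)=w\,\psi(w^{-1}\la)$. This action commutes with $H_0$, see \cite{FW}.

For a root $\al$, decompose $V[0]=\oplus_{k\geq0}V^\al_k$, where $V^\al_k$ is the part lying in
the $(2k+1)$-dimensional isotypic component of the subalgebra $sl_2$ of $\al$. The reflection
$s_\al$ acts on $V_k^\al$ by $(-1)^k$, and $e_\al e_{-\al}+e_{-\al}e_\al$ acts by
$(\al,\al)k(k+1)$. For simple $\al$ the latter operator is symmetric, so the summands are
orthogonal. Hence $W$ preserves $S$ on $V[0]$, and the summands are orthogonal for every $\al$.

\subsection{Behavior at a root hyperplane}
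Write $\la=\la'+x\al/(\al,\al)$ with $\al(\la')=0$, so $x=\al(\la)$. The next lemma is a variant of
the vanishing conditions of \cite[Proposition 3]{FV1} and of the quasi-invariance conditions
used in \cite{CEO}.

\begin{lem}\label{lem:local}
Let $\psi$ be a meromorphic eigenfunction of $H_0$. Let $\psi^\pm_k$ be the $V_k^\al$-component of
$\psi\pm s_\al\psi$. For generic $\la'$ we have $\psi_k^+=O(x^{-k})$ and $\psi_k^-=O(x^{k+1})$.
If $\chi$ is another meromorphic eigenfunction, then $S(\psi(\la),\chi(-\la))$ has zero residue in $x$ at $x=0$.
\end{lem}

\begin{proof}
Near a generic point of the hyperplane $x=0$,
\[
4\pi i\,H_0=(\al,\al)\Big(\partial_x^2-\frac{k(k+1)}{x^2}\Big)+\triangle'+N(x,\la').
\]
Here $k$ denotes the operator acting by $k$ on $V_k^\al$, $\triangle'$ is the Laplacian in $\la'$,
and $N$ is holomorphic. The operator $N$ is a combination of operators $X^{(p)}Y^{(q)}$ with
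$X,Y\in\g$. The irreducible $sl_2$-submodules of $\g$ have dimension at most $4$. So the block
$N_{kk'}:V^\al_{k'}\to V^\al_k$ vanishes for $|k-k'|>3$. By Weyl invariance, $N_{kk'}$ has the parity
of $k-k'$ as a function of $x$. Consequently
\[
N_{kk'}=O(x^{|k-k'|-2})\quad\text{for all }k,k'.
\]

Suppose that $\psi-s_\al\psi\neq0$. Let $o_k$ be the order of $\psi_k^-$ in $x$. When finite, it has
the parity of $k+1$. Choose the smallest $k$ at which $o_k-k$ is minimal. Then $o_{k'}\geq o_k$ for
$k'\geq k$, and $o_{k'}\geq o_k-(k-k')+2$ for $k'<k$. Hence $N_{kk'}\psi^-_{k'}=O(x^{o_k})$ for all
$k'$. The coefficient of $x^{o_k-2}$ in the eigenvalue equation gives $o_k(o_k-1)=k(k+1)$. By parity
$o_k=k+1$. So the minimum is $1$, which is the claim for $\psi^-$.

For $\psi^+$ the order $o_k$ has the parity of $k$. Choose the largest $k$ at which $o_k+k$ is
minimal. Then $o_{k'}\geq o_k$ for $k'\leq k$, and $o_{k'}\geq o_k-(k'-k)+2$ for $k'>k$. We get the
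same quadratic equation, and now parity gives $o_k=-k$.

Finally, $4S(\psi(\la),\chi(-\la))$ is the sum of the terms $S(\psi_k^\pm(\la),\chi_k^\pm(-\la))$ over
$k$ and both signs. The terms with equal signs are even in $x$. The others are $O(x)$.
\end{proof}

\subsection{Scalar products}
For $\kappa\in P^\vee$ put $Z_\kappa=\exp(2\pi i\sum_pz_p\kappa^{(p)})$. Let $\mc B(\xi,\eta)$ be the
set of meromorphic eigenfunctions of $H_0$ with poles only on the hyperplanes $\al(\la)\in\Gamma$,
$\al\in\Delta$, such that for all $\kappa\in P^\vee$
\[
\psi(\la+\kappa)=e^{2\pi i\xi(\kappa)}\psi(\la),\qquad
\psi(\la+\tau\kappa)=e^{2\pi i\eta(\kappa)}Z_\kappa\,\psi(\la).
\]
An element $w\in W$ maps $\mc B(\xi,\eta)$ to $\mc B(w\xi,w\eta)$.

If $(t,\xi)$ is a critical pair with separated $t$, then
\[
\psi_{t,\xi}\in\mc B(\xi,\eta),\qquad \eta=\tau\xi+t\cdot\beta-\sum_pz_p\La_p .
\]
This follows from Theorem \ref{thm:FV} and \eqref{eq:bloch}. As in \cite[Lemma 3.2]{FV2}, a pole on a
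hyperplane $\sum_{j\in I}\beta_j(\la)\in\Gamma$ where $H_0$ is regular is impossible, since
$\triangle$ would raise its order by two.

\begin{prop}\label{prop:cross}
Let $\psi\in\mc B(\xi,\eta)$, $\chi\in\mc B(\xi',\eta')$ and $\xi-\xi'\in Q$. Then
$\langle\psi,\chi\rangle_y$ is the same for all $y$ with $\al(y)\notin\Z$, $\al\in\Delta$. It vanishes if
$\eta-\eta'\notin Q$.
\end{prop}

\begin{proof}
The function $\phi(\la)=S(\psi(\la),\chi(-\la))$ is $P^\vee$-periodic. Since $Z_\kappa$ is symmetric,
$\phi(\la+\tau\kappa)=e^{2\pi i(\eta-\eta')(\kappa)}\phi(\la)$. Every root maps $P^\vee$ onto $\Z$.
Hence Lemma \ref{lem:local} shows that the residues of $\phi$ in $x=\al(\la)$ vanish at all $x\in\Gamma$.

Let $y$ cross one wall $\al(y)\in\Z$ in the direction of $\al$. The torus $C_y$ is finitely covered
by the product of a circle in the variable $x$ and a torus in the variable $\la'$. Integrating first
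in $x$, we see that the integral does not change. This proves the first statement. It follows that
\[
\langle\psi,\chi\rangle_y=\langle\psi,\chi\rangle_{y+\kappa}=e^{2\pi i(\eta-\eta')(\kappa)}\langle\psi,\chi\rangle_y
\]
for all $\kappa\in P^\vee$, which proves the second.
\end{proof}

\begin{thm}\label{thm:weyl}
Let $(t,\xi)$ be a critical pair with separated $t$ and integral $\xi$. Assume that
$w\eta-\eta\notin Q$ for all $w\ne1$. Then $\psi^W=\sum_{w\in W}\det(w)\,w\psi_{t,\xi}$ is holomorphic
near $\h_\R$, and
\[
\int_{\h_\R/P^\vee}S(\psi^W(\la),\psi^W(-\la))\,d\la=|W|\,\Hess_t\Phi .
\]
If the pair is isolated, then $\psi^W\ne0$.
\end{thm}

\begin{proof}
Write $\psi=\psi_{t,\xi}$. Since $s_\al\psi^W=-\psi^W$, Lemma \ref{lem:local} shows that $\psi^W$ has
no pole on $\al(\la)=0$. As $w\xi-\xi\in Q$, all $w\psi$ have the same multipliers along $P^\vee$. So
there is no pole on $\al(\la)\in\Z$ either, and $\psi^W$ is holomorphic near $\h_\R$.

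The integral therefore equals $\langle\psi^W,\psi^W\rangle_y$ for small generic $y$. By Proposition
\ref{prop:cross}, $\langle w\psi,w'\psi\rangle_y=0$ for $w\neq w'$. By Theorem \ref{thm:main},
$\langle w\psi,w\psi\rangle_y=\langle\psi,\psi\rangle_{w^{-1}y}=\Hess_t\Phi$.

For an isolated pair, $\psi\neq0$ by Corollary \ref{cor:nonzero}. The functions $w\psi$ have distinct
multipliers along $\tau P^\vee$, so they are linearly independent.
\end{proof}

The form $S$ is positive definite on the real span of the vectors $f_Pv$. Let $|u|^2=S(u,\bar u)$ be
the corresponding Hermitian norm on $V[0]$.

\begin{cor}\label{cor:real}
In Theorem \ref{thm:weyl}, assume also that $\tau,z_1,\dots,z_n$ are purely imaginary and that
$(-\bar t,\xi)$ is equivalent to $(t,\xi)$. Then
\[
\int_{\h_\R/P^\vee}|\psi^W(\la)|^2\,d\la=(-1)^m\,|W|\,\Hess_t\Phi .
\]
In particular, if such a critical point is isolated, then it is nondegenerate.
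\end{cor}

\begin{proof}
Here $\overline{\sigma_w(x)}=-\sigma_{-\bar w}(-\bar x)$ and $-\bar z_p=z_p$. So for real $\la$ we have
$\overline{\psi_{t,\xi}(\la)}=(-1)^m\psi_{-\bar t,\xi}(-\la)=(-1)^m\psi_{t,\xi}(-\la)$. The same
relation holds for $\psi^W$.
\end{proof}

\section{Calogero--Moser system}\label{sec:CM}

Take $\g=sl_{r+1}$, $n=1$, $z_1=0$, and let $V$ be the space of forms of degree $k(r+1)$ in
$x_1,\dots,x_{r+1}$, with $v_1=x_1^{k(r+1)}$. The space $V[0]$ is spanned by $u=(x_1\cdots x_{r+1})^k$,
and $S(u,u)=(k!)^{r+1}/(k(r+1))!$. Up to an additive constant, $-4\pi iH_0$ is the elliptic
Calogero--Moser Hamiltonian
\[
-\triangle+k(k+1)\sum_{\al\in\Delta}\wp(\al(\la)).
\]
Write $\psi^W=\phi\,u$. The functions $\phi$ are the square integrable Bethe states studied by
Takemura \cite{T}. Theorem \ref{thm:weyl} and Corollary \ref{cor:real} give their normalization.

\begin{cor}
Under the assumptions of Theorem \ref{thm:weyl},
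\[
\int_{\h_\R/P^\vee}\phi(\la)\phi(-\la)\,d\la=\frac{(r+1)!\,(k(r+1))!}{(k!)^{r+1}}\,\Hess_t\Phi .
\]
Under the assumptions of Corollary \ref{cor:real}, the integral of $|\phi|^2$ is $(-1)^m$ times this
number, where $m=kr(r+1)/2$.
\end{cor}

\section{The Lam\'e operator}

We check Theorem \ref{thm:main} in the first nontrivial cases. Let $r=1$ in the previous section and
put $x=\al_1(\la)$. Then $m=k$. Lemma \ref{lem:shuffle}, applied to the forest sending every element
to the terminal one, gives $\om=\prod_j\sigma_x(t_j)\,f_1^kv_1$. We have $S(f_1^kv_1,f_1^kv_1)=(2k)!$ and
$\sigma_x(t)\sigma_{-x}(t)=\wp(t)-\wp(x)$. So the theorem states that at a critical point
\begin{equation}\label{eq:lame}
(2k)!\int_{\tau y}^{\tau y+1}\prod_{j=1}^k\big(\wp(t_j)-\wp(x)\big)\,dx=\Hess_t\Phi .
\end{equation}
Write $-\rho'=\wp+c_0$ and $\pi_j=-\rho'(t_j)$. The integral of $\wp$ is $-c_0$, and the integral of
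$\wp^2$ is $g_2/12$. For $k=1$ both sides of \eqref{eq:lame} equal $2\pi_1$.

For $k=2$ the left side is $24(\pi_1\pi_2+g_2/12-c_0^2)$. The right side is
$16\pi_1\pi_2+8\rho'(t_{12})(\pi_1+\pi_2)$. These two functions of $t$ are different, so the Bethe
equations are now needed. The equation $F_1=F_2$ reads $\rho(t_{12})=\rho(t_1)-\rho(t_2)$. By the
addition formulas for the Weierstrass functions it implies
\[
\wp(t_{12})=-\wp(t_1)-\wp(t_2),\qquad \wp(t_1)^2+\wp(t_1)\wp(t_2)+\wp(t_2)^2=g_2/4 .
\]
Hence $\rho'(t_{12})=\pi_1+\pi_2-3c_0$ and
$\rho'(t_{12})(\pi_1+\pi_2)=\pi_1\pi_2-3c_0^2+g_2/4$. The two sides of \eqref{eq:lame} agree.

The case $k=1$ also shows that the assumption on $\eta$ in Theorem \ref{thm:weyl} cannot be omitted.
The pair $t=1/2$, $\xi=0$ is critical and has $\psi^W=0$, while its Hessian $-2\rho'(1/2)$ is nonzero
for generic $\tau$.

\end{document}
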